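\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
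\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\QL}{\QCoh^{\LSym}}
\newcommand{\ML}{\Mod^{\LSym}}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Derived Tannakian reconstruction without $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tannakian theorems of Mundinger and Sahai identify maps into a derived stack $X$ with $\Theta$-functors which preserve connective objects and sometimes satisfy further conditions. We show that away from characteristic zero no condition is needed. If $X$ is quasi-geometric and $Y$ is connected and locally Noetherian with one point of positive characteristic, then every $\Theta$-functor $\QCoh(X)\to\QCoh(Y)$ is a pullback. When $X$ is Artin, the same holds for every prestack $Y$ without points of characteristic zero. Examples show that neither the hypothesis on the characteristic nor the finiteness hypotheses can be omitted. The main tool is that every quasi-coherent sheaf on $X$ is a filtered colimit of sheaves mapping to it by trace-class maps.
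\end{abstract}

\maketitle

\section{Introduction}

We show in this paper that the derived symmetric algebra monad makes the $t$-structure unnecessary for Tannakian reconstruction, as soon as one leaves characteristic zero.

\subsection{Background}

Lurie \cite{DAG8} proved that maps from $Y$ to a spectral geometric stack $X$ correspond to colimit-preserving symmetric monoidal functors $\QCoh(X)\to\QCoh(Y)$ which preserve connective objects and flat objects. Bhatt and Halpern-Leistner \cite{BH17} weakened the flatness condition under finiteness hypotheses, and Stefanich \cite[Theorem 1.0.3]{Ste23} removed it for all quasi-geometric spectral stacks. The connectivity condition is automatic when $X$ is a quasi-compact quasi-separated algebraic space \cite{Bha16}, \cite[Theorem 9.6.0.1]{SAG}. For stacks it is not, in any characteristic: $\QCoh(B\Gm)$ has a symmetric monoidal \emph{shearing} automorphism taking $\OO(1)$ to $\OO(1)[2]$.

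Over animated rings, $\QCoh(X)$ also carries the monad $\LSym$, and so becomes a $\Theta$-category $\QL(X)$ in the sense of Nuiten and To\"en \cite{NT25}. Mundinger and Sahai \cite{MS26} proved the analogues for $\Theta$-functors of the theorems of Lurie and of Bhatt and Halpern-Leistner. At the end of their introduction they ask whether preservation of connective objects is redundant for derived geometric stacks.\footnote{They compare the question with \cite{Ste23}. The theorem there concerns functors between categories of connective sheaves, so the hypothesis it removes is flatness. We treat both hypotheses.} The recent work of Nuiten, To\"en and Vezzosi \cite{NTV26} addresses the complementary recognition problem, and its fiber functors are $t$-exact by definition.

\subsection{Results}

Call a morphism of prestacks $X\to Z$ \emph{quasi-geometric} if its base change to every affine scheme is a quasi-geometric stack. This includes the relative quasi-geometric stacks of \cite{MS26}. Given $Y\to Z$, we study the functor
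\begin{equation}\label{eq:main}
\Maps_Z(Y,X)\to\Fun_\Theta^{\QL(Z)}(\QL(X),\QL(Y)),\qquad f\mapsto f^*,
\end{equation}
whose target is the category of $\Theta$-functors under $\QL(Z)$. Objects of its essential image are called \emph{geometric}.

\begin{theoremalpha}[Theorems \ref{thm:noetherian} and \ref{thm:approximable}]\label{main:automatic}
Let $Z$ be a prestack with quasi-affine diagonal, let $X\to Z$ be quasi-geometric, and let $Y\to Z$ be a morphism of prestacks. Assume one of the following.
\begin{enumerate}[\upshape(a)]
\item $Y$ is a connected derived Artin stack whose classical truncation is locally Noetherian, and some point of $Y$ has positive characteristic.
\item $Y$ has no points with values in a field of characteristic zero, and $X\to Z$ is smoothly approximable.
\end{enumerate}
Then \eqref{eq:main} is an equivalence.
\end{theoremalpha}

Case (a) puts no finiteness condition on $X$, and case (b) puts none on $Y$. Smooth approximability (Definition \ref{def:approximable}) holds for quasi-geometric Artin stacks and for classifying stacks of arbitrary affine group schemes over a field. Case (b) applies to $p$-adic formal stacks by taking $Z=\Spf\ZZ_p$. In particular, $X\mapsto\QL(X)$ is fully faithful on quasi-compact derived Artin stacks with quasi-affine diagonal which either have no points of characteristic zero or are of finite type over $\ZZ$.

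Both kinds of hypothesis in Theorem \ref{main:automatic} are needed.

\begin{theoremalpha}[Example \ref{ex:shearing} and Theorem \ref{thm:counterexample}]\label{main:sharp}
Take $Z=\Spec\ZZ$.
\begin{enumerate}[\upshape(1)]
\item Let $Y$ be a nonempty connected derived Artin stack with locally Noetherian classical truncation. Then \eqref{eq:main} is an equivalence for all quasi-geometric $X$ if and only if $Y$ does not lie over $\QQ$.
\item Over every field there are a classical geometric stack $X$, a classical affine scheme $Y$ with one point, and a $\Theta$-functor $\QL(X)\to\QL(Y)$ which does not preserve connective objects.
\end{enumerate}
\end{theoremalpha}

For arbitrary $X$ and $Y$, connectivity is the only obstruction.

\begin{theoremalpha}[Theorem \ref{thm:connective}]\label{main:connective}
Let $Z$ be a prestack with affine diagonal, let $X\to Z$ be quasi-geometric, and let $Y\to Z$ be a morphism of prestacks. Then \eqref{eq:main} is fully faithful, and a $\Theta$-functor is geometric if and only if it preserves connective objects.
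\end{theoremalpha}

This is the derived counterpart of Stefanich's theorem, with a different proof. It removes compact generation from \cite[Theorems C and E]{MS26}, and the Noetherian and almost perfect hypotheses from \cite[Theorem D]{MS26}. When the base has affine diagonal, it also removes flatness from \cite[Theorem B]{MS26}.

All of the positive results rest on the following substitute for compact generation. It makes no use of the $\Theta$-structure.

\begin{theoremalpha}[Theorem \ref{thm:trace} and Proposition \ref{prop:adjoint}]\label{main:trace}
Let $X$ be a quasi-geometric stack. Every $P\in\QCoh(X)$ is a filtered colimit of objects $Q_\lambda$ for which $Q_\lambda\to P$ is trace-class. Consequently, the right adjoint of any colimit-preserving symmetric monoidal functor $\QCoh(X)\to\Mod_R$ preserves colimits and satisfies the projection formula.
\end{theoremalpha}

Here is how this is used. Let $W\to X$ be an atlas and let $F$ be a $\Theta$-functor from $\QL(X)$ to modules over a field. Theorem \ref{main:trace} shows that the derived ring $F(\OO_W)$ is nonzero. In characteristic $p$, Frobenius forces a nonzero derived ring to map to a field, and such a map produces the desired point of $X$. It then remains to pass from fields to general bases.

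\subsection{Summary of the paper}

\S\ref{sec:prelim} collects what we need from \cite{NT25,MS26}. We construct trace-class approximations in \S\ref{sec:trace} and deduce Theorem \ref{main:connective} in \S\ref{sec:adjoint}. The case of a field is treated in \S\ref{sec:points}, the two cases of Theorem \ref{main:automatic} in \S\ref{sec:noetherian} and \S\ref{sec:approximable}, and the counterexamples in \S\ref{sec:examples}.

Several ideas are borrowed. Working with compact and trace-class maps in place of compact objects follows Clausen--Scholze \cite{CS22} and Efimov \cite{Efi24}. The passage from the right adjoint to reconstruction follows \cite{Bha16,BH17,MS26}. Producing points of a ring spectrum by attaching cells is in the spirit of \cite{BSY22}. Further attributions appear where they apply.

Some questions remain. We do not know whether smooth approximability in Theorem \ref{main:automatic}(b) can be replaced by compact generation of $\QCoh(X)$, by $X$ being locally Noetherian, or by $Y$ being reduced. We also have not proved Theorem \ref{main:connective} over a general base with quasi-affine diagonal.

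\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{MS26}. Categories are $\infty$-categories, schemes are derived, and $t$-structures are indexed cohomologically. Connective objects lie in degrees $\le0$ and coconnective objects in degrees $\ge0$. A \emph{derived ring} is an $\LSym$-algebra in $\Mod_\ZZ$ \cite{Rak20}; the connective ones are the animated rings. When no base is named, $\Theta$-functors are taken under $\ML_\ZZ$.

A module $T$ over an animated ring $R$ has \emph{tor-amplitude $\ge0$} if $T\otimes_RN$ is coconnective for all discrete $N$, or equivalently for all coconnective $N$. This depends only on $T\otimes_RH^0(R)$. For any $T$, the discrete modules $N$ with $T\otimes_RN$ coconnective are closed under extensions, filtered colimits and kernels of surjections.

\subsection{Quasi-geometric stacks}

A \emph{quasi-geometric stack} is an fpqc sheaf $X$ with quasi-affine diagonal which has an \emph{atlas}, that is, a faithfully flat map $\pi\colon W=\Spec A\to X$. It is \emph{geometric} if the diagonal is affine. For a quasi-affine map $V\to X$, we write $\OO_V\in\DAlg(X)$ for the pushforward of the structure sheaf.

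We use the following standard facts \cite[\S9.1]{SAG}. The category $\QCoh(X)$ is presentable, and its $t$-structure is left complete and compatible with filtered colimits. The functor $\pi^*$ is conservative and $t$-exact. As $\pi$ is quasi-affine, $\pi_*$ preserves colimits and satisfies base change and the projection formula. The terms $W^m$ of the \v{C}ech nerve are quasi-affine, so that $\QCoh(X)\simeq\Tot\Mod_{A^\bullet}$ with $A^m=\Gamma(W^m,\OO)$.

\subsection{Recollections on $\Theta$-categories}

We need only the following properties.
\begin{enumerate}
\item[($\Theta$1)] A $\Theta$-functor has an underlying colimit-preserving symmetric monoidal functor. This functor and its right adjoint lift to an adjunction on derived algebras. Limits and equivalences of $\Theta$-categories are detected on underlying categories, and $R\mapsto\ML_R$ is an fpqc sheaf \cite[\S1]{NT25}, \cite[\S3]{MS26}.
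\item[($\Theta$2)] For $\mathcal A\in\DAlg(\CC)$, extensions of a $\Theta$-functor $F\colon\CC\to\CC'$ to $\Mod_{\mathcal A}(\CC)$ correspond to maps $F(\mathcal A)\to\mathbf 1$ of derived algebras. In particular, $\Theta$-functors $\ML_A\to\ML_T$ correspond to maps of derived rings $A\to T$ \cite[Proposition 1.12]{NT25}.
\item[($\Theta$3)] If $V\to X$ is a quasi-affine map of prestacks, then $\QL(V)$ is the $\Theta$-category of $\OO_V$-modules in $\QL(X)$. Moreover, $\QL$ takes every base change square of $V\to X$ to a pushout \cite[\S4.1, \S5.2]{MS26}.
\item[($\Theta$4)] Let $X$ be quasi-geometric. An algebra $\mathcal B\in\DAlg(X)$ has the form $\OO_V$ with $V\to X$ quasi-affine if and only if it is bounded above and is a compact localization of a connective $\mathcal A\in\DAlg(X)$. The latter means that $\mathcal B$ is compact in $\DAlg(X)_{\mathcal A/}$ and $\mathcal B\otimes_{\mathcal A}\mathcal B\simeq\mathcal B$. For a quasi-compact open immersion one can take $\mathcal A=\OO_X$ \cite[\S4.2]{MS26}.
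\item[($\Theta$5)] The functor \eqref{eq:main} is fully faithful if $X$ and $Z$ have quasi-affine diagonal \cite[Theorem A]{MS26}.
\end{enumerate}

\subsection{Reduction to an affine source}\label{ssec:reduction}

Let $Z$ have quasi-affine diagonal and let $X\to Z$ be quasi-geometric. Then $X$ has quasi-affine diagonal, so ($\Theta$5) applies. Both sides of \eqref{eq:main} take colimits in $Y$ to limits and satisfy fpqc descent. Hence a $\Theta$-functor is geometric if and only if its restrictions to all affine schemes over $Y$ are, and this may be checked fpqc locally. If $F$ takes values in $\ML_R$ and $T$ is a derived $R$-algebra, we put $F_T=F(-)\otimes_RT$.

\begin{lemma}\label{lem:absolute}
Suppose $Y=\Spec R$, and let $q\colon X_R=X\times_ZY\to X$ be the projection. A $\Theta$-functor $F\colon\QL(X)\to\ML_R$ under $\QL(Z)$ factors uniquely as $F'q^*$, with $F'\colon\QL(X_R)\to\ML_R$ a $\Theta$-functor under $\ML_R$. Moreover:
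\begin{enumerate}[\upshape(1)]
\item For an animated $R$-algebra $R'$, the functor $F_{R'}$ is geometric if and only if $F'_{R'}$ is geometric as a functor under $\ML_\ZZ$.
\item If $Z$ has affine diagonal and $F$ preserves connective objects, then so does $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $Y\to Z$ is quasi-affine, so ($\Theta$3) gives $F'$. It also shows that $F_{R'}$ is geometric exactly when $F'_{R'}$ is geometric under $\ML_R$. If $F'_{R'}\simeq f^*$ under $\ML_\ZZ$, then by ($\Theta$2) its structure under $\ML_R$ makes $f$ a map over $\Spec R$. This proves (1). In (2) the map $q$ is affine. A connective $M\in\QCoh(X_R)$ is then the geometric realization of $(q^*q_*)^{\bullet+1}M$, whose terms are pullbacks of connective objects.
\end{proof}

We may therefore work mostly in the following setting.

\begin{notation}\label{not:setting}
Let $X$ be a quasi-geometric stack with atlas $\pi\colon W=\Spec A\to X$. Let $R$ be an animated ring and $F\colon\QL(X)\to\ML_R$ a $\Theta$-functor. Write $G$ for the right adjoint of $F$, and put $B=F(\OO_W)\in\DAlg_R$.
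\end{notation}

\begin{lemma}\label{lem:point}
Let $B\to T$ be a map of derived $R$-algebras. Then there is a map of derived rings $A\to T$ with $F_T\simeq\pi^*(-)\otimes_AT$ as $\Theta$-functors. In particular, if $T$ is connective then $F_T$ is geometric.
\end{lemma}
\begin{proof}
By ($\Theta$2) and ($\Theta$3), the map $F_T(\OO_W)=B\otimes_RT\to T$ extends $F_T$ to $\QL(W)=\ML_A$. Now apply ($\Theta$2) again.
\end{proof}

\section{Trace-class approximation}\label{sec:trace}

Fix a quasi-geometric stack $X$ with atlas $\pi\colon\Spec A\to X$, and put $\CC=\QCoh(X)$. By a \emph{section} of $P\in\CC$ we mean an element of some $H^i(\pi^*P)$. Sections commute with filtered colimits and detect equivalences.

\begin{definition}
A map $f\colon Q\to P$ in $\CC$ is \emph{trace-class} if there are $D\in\CC$, $c\colon\OO_X\to D\otimes P$ and $e\colon Q\otimes D\to\OO_X$ with $f\simeq(e\otimes1)(1\otimes c)$. One can always take $D=Q^\vee:=\iHom(Q,\OO_X)$ with $e$ the evaluation; we then call $c$ a \emph{witness} for $f$.

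The map $f$ is \emph{locally compact} if $\pi^*f$ factors through a perfect $A$-module. It is \emph{$r$-fold locally compact} if it is a composite of $r$ locally compact maps.
\end{definition}

Trace-class maps and locally compact maps are both stable under composition with arbitrary maps.

\subsection{Towers of locally compact maps}

We first show that a map which is locally compact ``infinitely many times'' is trace-class.

\begin{lemma}\label{lem:tower-trace}
Let $\cdots\to K_1\to K_0$ be a tower of locally compact maps. For every map $Q\to\lim_nK_n$, the composite $Q\to K_0$ is trace-class.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the symmetric monoidal category of all cosimplicial $A^\bullet$-modules. It contains $\CC$ as the full symmetric monoidal subcategory of cartesian modules. If $L_m$ is left adjoint to evaluation at $[m]$ and $K$ is cartesian, then $K\otimes L_m(A^m)\simeq L_m(K^m)$. Hence
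\[
\iHom_{\mathcal M}(K,M)^m\simeq\Hom_{A^m}(K^m,M^m)\qquad(K\in\CC,\ M\in\mathcal M).
\]
Put $D=\colim_n\iHom_{\mathcal M}(K_n,A^\bullet)$. For each $m$, the tower $(K_n^m)_n$ is interleaved with a tower of perfect $A^m$-modules. So for every $A^m$-module $E$ we have
\[
D^m\otimes_{A^m}E\xrightarrow{\ \sim\ }\colim_n\Hom_{A^m}(K^m_n,E).
\]
Taking $E=A^j$ along the cosimplicial structure maps shows that $D\in\CC$. Taking $E=K_0^m$ shows that $D\otimes K_0\simeq\colim_n\iHom_{\mathcal M}(K_n,K_0)$, so the identity of $K_0$ defines $c\colon\OO_X\to D\otimes K_0$. The compatible maps $Q\to K_n$ define $e\colon Q\otimes D\to\OO_X$. By construction $(e\otimes1)(1\otimes c)$ is the given map.
\end{proof}

The difficulty is to lift a given section to the limit of such a tower, because $\pi^*$ does not preserve limits. We work in the category $\Ind(\CC)$ of small formal filtered colimits. The adjunction $(\pi^*,\pi_*)$ and the truncation functors extend to it termwise.

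\begin{lemma}\label{lem:shrink}
Let $\mathbf P\in\Ind(\CC)$ and $r\ge1$. There is a map $\mathbf P'\to\mathbf P$ which induces an equivalence on colimits and has the following property. For $Q\in\CC$, any composite $Q\to\mathbf P'\to\mathbf P$ factors as $Q\to P\to\mathbf P$, with $P\in\CC$ and $Q\to P$ an $r$-fold locally compact map.
\end{lemma}
\begin{proof}
By iteration it suffices to treat $r=1$. Write $\pi^*\colim\mathbf P$ as the colimit of an ind-object $\mathbf E$ of perfect $A$-modules. Since these are compact, we get a map $\mathbf E\to\pi^*\mathbf P$ which is an equivalence on colimits. Put
\[
\mathbf P'=\mathbf P\times_{\pi_*\pi^*\mathbf P}\pi_*\mathbf E.
\]
As $\pi_*$ preserves colimits, $\mathbf P'\to\mathbf P$ is an equivalence on colimits. By adjunction, $\pi^*\mathbf P'\to\pi^*\mathbf P$ factors through $\mathbf E$. Given $Q\to\mathbf P'$, the map $\pi^*Q\to\pi^*\mathbf P$ therefore factors through a term of $\mathbf E$. Then so does $\pi^*Q\to\pi^*P$ for a sufficiently late term $P$ of $\mathbf P$.
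\end{proof}

The next statement is a form of the ghost lemma.

\begin{lemma}\label{lem:ghost}
Let $n\ge-1$, let $Q$ be connective, and let $Q\to P$ be $(n+1)$-fold locally compact. Let $\mathbf M$ be an ind-object of $\CC^{\ge-n}$ with zero colimit. Then every map $P\to\mathbf M$ is null on $Q$.
\end{lemma}
\begin{proof}
For $n=-1$ this holds because $Q$ is connective. For $n\ge0$, let $P'\to P$ be the last of the $n+1$ locally compact maps. Every map from a perfect module to $\pi^*\mathbf M$ is null. By adjunction $P'\to\pi_*\pi^*\mathbf M$ is null, so $P'\to\mathbf M$ lifts to
\[
\mathbf M'=\fib(\mathbf M\to\pi_*\pi^*\mathbf M).
\]
This ind-object has zero colimit. The unit map becomes split injective after applying $\pi^*$, and $\pi_*$ is left $t$-exact, so the terms of $\mathbf M'$ lie in $\CC^{\ge-n+1}$. We conclude by induction.
\end{proof}

\begin{proposition}\label{prop:lift}
Every section of an object $P\in\CC$ lifts along some trace-class map $Q\to P$.
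\end{proposition}
\begin{proof}
After shifting, the section $s$ lies in $H^0(\pi^*P)$. Put $K_0=P$. By Lemma \ref{lem:shrink}, $s$ lifts along a locally compact map $Q_0\to K_0$. Passing to $\tau^{\le0}Q_0$, we may assume that $Q_0$ is connective.

Suppose we have a connective $Q_n$ and an $(n+1)$-fold locally compact map $Q_n\to K_n$. Apply Lemma \ref{lem:shrink} to $K_n$ with $r=n+3$. We get $\mathbf K\to K_n$, whose cofiber $\mathbf M$ has zero colimit. By Lemma \ref{lem:ghost}, the map $Q_n\to\tau^{\ge-n}\mathbf M$ is null. Hence $Q_n\to\mathbf M$ factors through an object $M_n\in\CC^{\le-n-1}$. Put
\[
Q_{n+1}=\fib(Q_n\to M_n).
\]
This object is connective, and $Q_{n+1}\to K_n$ lifts to $\mathbf K$. So $Q_{n+1}\to K_n$ is $(n+3)$-fold locally compact. Factor it as an $(n+2)$-fold locally compact map $Q_{n+1}\to K_{n+1}$ followed by a locally compact map $K_{n+1}\to K_n$.

This produces a map of towers $(Q_n)\to(K_n)$. Let $Q=\lim_nQ_n$. The map $Q\to P$ is trace-class by Lemma \ref{lem:tower-trace}. For each $m$ the tower $(\tau^{\ge-m}Q_n)_n$ is eventually constant, so left completeness gives $H^0(Q)\cong H^0(Q_n)$ for large $n$. All the maps $H^0(Q_{n+1})\to H^0(Q_n)$ are surjective. Since $\pi^*$ is $t$-exact, $s$ lifts to $Q$.
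\end{proof}

\subsection{Approximation of arbitrary sheaves}

\begin{theorem}\label{thm:trace}
Every $P\in\CC$ is the colimit of a small filtered diagram $(Q_\lambda)$ in which each map $Q_\lambda\to P$ is trace-class.
\end{theorem}
\begin{proof}
Choose $\kappa$ such that $\CC$ is $\kappa$-compactly generated. Every section lifts to an object of $\CC^\kappa$, so we may take $Q\in\CC^\kappa$ in Proposition \ref{prop:lift}. Let $\Lambda$ be the category of pairs $(Q,c)$ with $Q\in\CC^\kappa$ and $c\colon\OO_X\to Q^\vee\otimes P$. The functor $Q\mapsto\Maps(\OO_X,Q^\vee\otimes P)$ takes finite colimits to limits, so $\Lambda$ is filtered. Each $c$ witnesses a trace-class map $Q\to P$, naturally in $(Q,c)$. The resulting map $\colim_\Lambda Q\to P$ is surjective on sections by Proposition \ref{prop:lift}.

For injectivity, let $c$ witness $f\colon Q\to P$ and let $s$ be a section of $Q$ killed by $f$. Lift $s$ to $\fib(f)$, and then along a trace-class map $Q'\to\fib(f)$ with $Q'\in\CC^\kappa$. The composite $g\colon Q'\to Q$ has a witness $c'$ with $(1\otimes f)c'\simeq0$. Contracting the middle factors of
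\[
c'\otimes c\colon\OO_X\to Q'^\vee\otimes Q\otimes Q^\vee\otimes P
\]
gives both $(1\otimes f)c'$ and $(g^\vee\otimes1)c$. The latter is therefore null, and $c$ lifts to $\cofib(g)^\vee\otimes P$. This makes $Q\to\cofib(g)$ a morphism of $\Lambda$, and it kills $s$.
\end{proof}

\section{Functors preserving connective objects}\label{sec:adjoint}

\subsection{The right adjoint}

When $\QCoh(X)$ is compactly generated, the next statement is contained in \cite[\S6.1]{MS26} and goes back to \cite[Lemma 2.3]{Bha16}.

\begin{proposition}\label{prop:adjoint}
Let $X$ be a quasi-geometric stack and $R$ an $\mathbb E_\infty$-ring. Let $F\colon\QCoh(X)\to\Mod_R$ be a colimit-preserving symmetric monoidal functor with right adjoint $G$. Then $G$ preserves colimits, and the natural map
\[
p_M\colon M\otimes G(N)\to G(F(M)\otimes_RN)
\]
is an equivalence for all $M$ and $N$.
\end{proposition}
\begin{proof}
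Since $G$ is exact, for the first claim it suffices to show that $\colim G(N_\alpha)=0$ whenever $(N_\alpha)$ is filtered with zero colimit. Lift a section $s$ of $G(N_\alpha)$ along a trace-class map $Q\to G(N_\alpha)$. The adjoint map $F(Q)\to N_\alpha$ is trace-class in $\Mod_R$. It factors through a perfect module, because $R$ is compact and $N_\alpha$ is a filtered colimit of perfect modules. Hence it becomes null in some $N_\beta$, and $s$ dies in $G(N_\beta)$.

Now fix $N$, and put $L(M)=M\otimes G(N)$ and $L'(M)=G(F(M)\otimes_RN)$. Both functors preserve colimits. A trace-class map $f\colon Q\to M$, with data $(D,c,e)$, gives
\[
h\colon L'(Q)\xrightarrow{c}M\otimes D\otimes L'(Q)\to M\otimes L'(D\otimes Q)\xrightarrow{e}M\otimes L'(\OO_X)=L(M).
\]
Naturality and associativity of the projection maps give $p_Mh\simeq L'(f)$ and $hp_Q\simeq L(f)$. Write $M=\colim Q_\lambda$ as in Theorem \ref{thm:trace}. Each section of $L'(M)$ comes from some $L'(Q_\lambda)$, so by the first identity $p_M$ is surjective on sections. A section of $L(M)$ killed by $p_M$ comes from a section of some $L(Q_\lambda)$ killed by $p_{Q_\lambda}$. It vanishes by the second identity.
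\end{proof}

\begin{corollary}\label{cor:conservative}
In Notation \ref{not:setting}, we have $\pi^*G(N)\simeq B\otimes_RN$ naturally in $N\in\Mod_R$. The functor $B\otimes_R-$ is conservative.
\end{corollary}
\begin{proof}
By adjunction, $\Gamma(X,G(N))\simeq N$. Hence
\[
\pi^*G(N)\simeq\Gamma(X,\OO_W\otimes G(N))\simeq\Gamma(X,G(B\otimes_RN))\simeq B\otimes_RN.
\]
If this vanishes, then $G(N)=0$, and so $N=0$.
\end{proof}

\subsection{The essential image}

\begin{proposition}\label{prop:criterion}
In Notation \ref{not:setting}, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $F$ is geometric;
\item $F$ preserves connective objects;
\item $B$ has tor-amplitude $\ge0$ over $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (1) implies (2). Condition (2) says that $G$ is left $t$-exact, which is (3) by Corollary \ref{cor:conservative}.

Assume (2) and (3). By ($\Theta$4), $\OO_W$ is a bounded-above compact localization of a connective algebra $\mathcal A$. The right adjoint of $F\colon\DAlg(X)_{\mathcal A/}\to(\DAlg_R)_{F(\mathcal A)/}$ is computed by $G$, so it preserves filtered colimits. Thus this functor preserves compact objects, and $B$ is a bounded-above compact localization of the connective algebra $F(\mathcal A)$. By ($\Theta$4) again, $B=\Gamma(V,\OO)$ for a quasi-affine $R$-scheme $V$.

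Cover $V$ by finitely many affine opens $D(f_i)$ with $f_i\in H^0(B)$, and put $R'=\prod_iB[f_i^{-1}]$. This algebra is connective and has tor-amplitude $\ge0$, so it is flat over $R$. It is faithfully flat, since $V$ has nonempty fibers by Corollary \ref{cor:conservative}. By Lemma \ref{lem:point} the functor $F_{R'}$ is geometric, and by descent so is $F$.
\end{proof}

\begin{theorem}\label{thm:connective}
Let $Z$ have affine diagonal, let $X\to Z$ be quasi-geometric, and let $Y\to Z$ be arbitrary. Then \eqref{eq:main} is fully faithful, and its essential image consists of the $\Theta$-functors which preserve connective objects.
\end{theorem}
\begin{proof}
Full faithfulness is ($\Theta$5). For the essential image we may take $Y$ affine by \S\ref{ssec:reduction}. Now combine Lemma \ref{lem:absolute} with Proposition \ref{prop:criterion}.
\end{proof}

\section{Reconstruction over a field}\label{sec:points}

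We claim no originality for the following lemma. The cell attachment argument is that of \cite[\S4.1]{DAG8}; see also \cite{MM25}. For the coconnectivity of perfect algebras, see also \cite[\S1]{BuS26}.

\begin{lemma}\label{lem:nullstellensatz}
Let $T$ be a nonzero derived algebra over a field $k$. If $T$ is coconnective, or if $k$ has characteristic $p>0$, then $T$ admits a map to a field.
\end{lemma}
\begin{proof}
Suppose first that $T$ is coconnective. Choose a $k$-linear splitting $\tau^{>0}T\to T$, and extend it to $S=\LSym_k(\tau^{>0}T)\to T$. The augmented algebra $S$ is coconnective with $H^0(S)=k$, as one sees from a cosimplicial model. Define $S$-modules
\[
M_0=S,\qquad M_{j+1}=\cofib(S\otimes_k\tau^{>0}M_j\to M_j),
\]
again using $k$-linear splittings. The map $S\otimes_k\tau^{>0}M_j\to M_j$ is an isomorphism on $H^1$. So, inductively, each $M_j$ is coconnective with $H^0(M_j)=k$, and the augmentation extends to $M_j\to k$. The transition maps kill $H^{>0}$, so $\colim M_j\simeq k$.

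Put $T'=T\otimes_Sk$. The cofiber of $T\to T'$ is built from the coconnective modules $T\otimes_k(\tau^{>0}M_j)[1]$ by extensions and a sequential colimit. Hence $T'$ is coconnective and $H^0(T)\to H^0(T')$ is injective. Also $T\to T'$ kills $H^{>0}(T)$. The colimit of $T\to T'\to T''\to\cdots$ is therefore a nonzero discrete ring, and so maps to a field.

Now let $k$ have characteristic $p$. Derived $\Fp$-algebras carry a natural Frobenius endomorphism \cite[Construction 2.4.1]{Hol23}. It kills $H^{<0}$ of an animated ring \cite[Proposition 11.6]{BS17}. For $i>0$, every class in $H^{-i}(T)$ comes from the animated ring $\LSym_{\Fp}(\Fp[i])$, so Frobenius kills $H^{<0}(T)$. The colimit of $T$ along Frobenius is thus a nonzero coconnective derived $\Fp$-algebra, and the first case applies.
\end{proof}

In Notation \ref{not:setting}, say that $F$ is \emph{geometric at} $y\in\Spec R$ if $F_{\kappa(y)}$ is geometric. By Proposition \ref{prop:criterion} this means that $B\otimes_R\kappa(y)$ is coconnective. It can therefore be tested over any field extension of $\kappa(y)$.

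\begin{proposition}\label{prop:field}
The functor $F$ is geometric at $y$ if $\kappa(y)$ has positive characteristic, or if $B\otimes_R\kappa(y)$ maps to a nonzero coconnective derived ring.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:conservative}, $B\otimes_R\kappa(y)\ne0$. In either case Lemma \ref{lem:nullstellensatz} gives a map from it to a field $K$. Then $F_K$ is geometric by Lemma \ref{lem:point}.
\end{proof}

\section{Locally Noetherian sources}\label{sec:noetherian}

\subsection{Discrete valuation rings}

In this subsection we use Notation \ref{not:setting} with $R$ a discrete valuation ring. Let $t$ be a uniformizer, $k$ the residue field and $K$ the fraction field.

For an $\mathbb E_\infty$-algebra $T$ over $R$, put $\widehat T=\lim_nT\otimes_RR/t^n$. Say that $T$ is \emph{linked} if $\widehat T[t^{-1}]\ne0$. This is equivalent to
\begin{equation}\label{eq:linked}
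t^a\notin t^{a+1}H^0(T)\quad\text{for all }a\ge0.
\end{equation}
Indeed, if $t^a(1-tb)=0$, then $t^a=0$ in $H^0(\widehat T)$, where $1-tb$ is a unit. Conversely, if $t^a=0$ in $H^0(\widehat T)$, then $t^a=0$ in $H^0(T\otimes_RR/t^{a+1})$.

\begin{lemma}\label{lem:linked}
The algebra $B$ is linked.
\end{lemma}
\begin{proof}
Put $T^m=\Gamma(W^m,G(R))$. This is a cosimplicial $\mathbb E_\infty$-ring with totalization $R$. By Corollary \ref{cor:conservative}, $T^0\simeq B$ as $R$-modules, so it suffices to show that $T^0$ is linked.

Suppose that $t^a=t^{a+1}b$ in $H^0(T^0)$. Then $e=(tb)^a$ is an idempotent such that $t$ is invertible on $eT^0$ and nilpotent on $(1-e)T^0$. An algebra has at most one idempotent with this property, so the images of $e$ form a compatible family in $T^\bullet$. The functor of idempotents on $\mathbb E_\infty$-rings is corepresentable, so $e$ comes from $R$. Thus $e$ is $0$ or $1$, and $B\otimes_RK=0$ or $B\otimes_Rk=0$. This contradicts Corollary \ref{cor:conservative}.
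\end{proof}

\begin{lemma}\label{lem:torsionfree}
If $R$ contains $\QQ$, there is a map of derived $R$-algebras $B\to T$ such that $H^*(T)$ is torsion-free over $R$ and $t$ is not a unit in $H^0(T)$.
\end{lemma}
\begin{proof}
Let $T$ be linked and let $y\in H^i(T)$ be a torsion class. We claim that the algebra $T_1=T\otimes_{\LSym_\QQ(\QQ[-i])}\QQ$ obtained by killing $y$ is linked. If $i$ is even, then $\widehat T_1[t^{-1}]$ is the cofiber of multiplication by $y$ on $\widehat T[t^{-1}]$, and this map is null. If $i$ is odd, then $\LSym_\QQ(\QQ[-i])=\QQ\oplus\QQ[-i]$, so $T$ is an extension of $T_1$ by $T_1[-i]$. In both cases $\widehat T_1[t^{-1}]\ne0$.

By \eqref{eq:linked}, linked algebras are closed under filtered colimits. Starting from $B$, we may therefore kill all torsion classes by transfinite induction, and repeat this countably many times. The result is linked and has torsion-free cohomology.
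\end{proof}

\begin{proposition}\label{prop:dvr}
The functor $F$ is geometric at the closed point of $\Spec R$ if and only if it is geometric at the generic point.
\end{proposition}
\begin{proof}
If $B\otimes_Rk$ is coconnective, then so are all $B\otimes_RR/t^n$. By Lemma \ref{lem:linked}, $\widehat B[t^{-1}]$ is then a nonzero coconnective algebra under $B\otimes_RK$, and Proposition \ref{prop:field} applies.

Conversely, suppose that $F_K$ is geometric. Then $B\otimes_RK$ is the ring of derived global functions of a classical quasi-affine scheme, so it is coconnective and bounded. By Proposition \ref{prop:field} we may assume that $R$ contains $\QQ$. Take $B\to T$ as in Lemma \ref{lem:torsionfree} and put $E=B\otimes_RT$. Since $H^*(T)$ is flat over $R$,
\[
H^*(E)=H^*(B)\otimes_RH^*(T).
\]

The map $A\to T$ of Lemma \ref{lem:point} factors through the animated ring $C=\tau^{\le0}T$. Hence $E\simeq\Gamma(V,\OO)\otimes_CT$, where $V=W\times_X\Spec C$ is quasi-affine and faithfully flat over $C$. Cover $V$ by finitely many affine opens $D(f_i)=\Spec C_i$. Then
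\[
H^*(E[f_i^{-1}])=H^0(C_i)\otimes_{H^0(C)}H^*(T)
\]
is torsion-free over $R$. By faithful flatness, $t$ is not a unit in $E[f^{-1}]$ for some $f$ among the $f_i$.

We claim that a class $b\in H^j(B)$ with $j\ne0$ is nilpotent in $H^*(E)$. Since $B\otimes_RK$ is bounded, a power of $b$ is torsion, and so vanishes in every $E[f_i^{-1}]$. The cover of $V$ exhibits $E$ as a finite limit of algebras, each of which lies under some $E[f_i^{-1}]$. Thus $E[b^{-1}]=0$, which proves the claim.

It follows that $f$ differs by a nilpotent element from its component $f_0\in H^0(B)\otimes_RH^0(T)$. Put
\[
E_0=(B\otimes_RH^0(T))[f_0^{-1}].
\]
Then $H^*(E_0)$ is a subring of $H^*(E)[f_0^{-1}]=H^*(E[f^{-1}])$. So it is torsion-free, and $t$ is not a unit in it. Since $E_0\otimes_RK$ is coconnective, torsion-freeness gives $H^{<0}(E_0)=0$. Therefore $E_0\otimes_Rk$, whose cohomology is $H^*(E_0)/t$, is a nonzero coconnective algebra under $B\otimes_Rk$. We conclude by Proposition \ref{prop:field}.
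\end{proof}

\subsection{Reconstruction from a single point}

\begin{theorem}\label{thm:noetherian}
Let $Z$ have quasi-affine diagonal and let $X\to Z$ be quasi-geometric. Let $Y$ be a connected derived Artin stack over $Z$ with locally Noetherian classical truncation. Let $F\colon\QL(X)\to\QL(Y)$ be a $\Theta$-functor under $\QL(Z)$. If $y^*F$ is geometric for one field-valued point $y$ of $Y$, then $F$ is geometric. This hypothesis holds automatically if $Y$ has a point of positive characteristic.
\end{theorem}
\begin{proof}
Let $\Spec R\to Y$ be a smooth chart. Over it, Lemma \ref{lem:absolute} puts us in Notation \ref{not:setting} with $H^0(R)$ Noetherian. Every specialization in $\Spec R$ is realized by a discrete valuation ring \cite[Tag 054F]{Stacks}. By Proposition \ref{prop:dvr}, the points at which $F$ is geometric form a union of connected components of $\Spec R$. So the corresponding subset of $|Y|$ is open and closed. Being nonempty, it is all of $|Y|$.

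It remains to show, on each chart, that $B$ has tor-amplitude $\ge0$. For this we may assume that $R$ is discrete. Every discrete module is a filtered colimit of iterated extensions of modules $R/\mathfrak p$. By Noetherian induction, assume that $B\otimes_RR/\mathfrak q$ is coconnective for all primes $\mathfrak q\supsetneq\mathfrak p$. The cokernel of $R/\mathfrak p\to\kappa(\mathfrak p)$ is a filtered colimit of iterated extensions of such $R/\mathfrak q$, and $B\otimes_R\kappa(\mathfrak p)$ is coconnective. Hence $B\otimes_RR/\mathfrak p$ is coconnective.

By Proposition \ref{prop:criterion}, $F$ is geometric on every chart, and thus on $Y$. The last assertion is Proposition \ref{prop:field}.
\end{proof}

\section{Smoothly approximable targets}\label{sec:approximable}

\subsection{Definition and examples}

\begin{definition}\label{def:approximable}
For a quasi-geometric stack $X$, let $\mathcal S_X\subset\QCoh(X)$ be the closure, under filtered colimits and retracts, of the sheaves $\OO_V$ with $V\to X$ smooth and quasi-affine. We call $X$ \emph{smoothly approximable} if $\OO_W\in\mathcal S_X$ for some atlas $W\to X$. A quasi-geometric morphism is smoothly approximable if its base changes to affine schemes are.
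\end{definition}

\begin{example}
A quasi-geometric Artin stack has a smooth atlas, so it is smoothly approximable. A vector bundle is a retract of its symmetric algebra, and so lies in $\mathcal S_X$. Thus $X$ is smoothly approximable whenever $\OO_W$ is a filtered colimit of vector bundles, which is the Adams condition of \cite{Hov04}. This covers $BH$ for every affine group scheme $H$ over a field.

The property passes from $X$ to any $X'$ quasi-affine over $X$. Indeed, $W'=W\times_XX'$ is a quasi-affine scheme with $\OO_{W'}\in\mathcal S_{X'}$. If the affine opens $D(f_1),\dots,D(f_r)$ cover $W'$, their disjoint union is an atlas of $X'$ whose sheaf of functions is a sequential colimit of copies of $\OO_{W'}^{\oplus r}$.
\end{example}

\subsection{Spreading out from a point}

\begin{lemma}\label{lem:compact}
If $V$ is smooth and quasi-affine over an animated ring $S$, then $\Gamma(V,\OO)$ is compact in $\DAlg_S$ and has tor-amplitude $\ge0$.
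\end{lemma}
\begin{proof}
A finite affine cover presents $\Gamma(V,\OO)$ as a finite limit of flat modules, which gives the second claim. For the first, embed $V$ as an open subscheme of $\Spec C$, and write $C=\colim C_i$ as a filtered colimit of compact animated $S$-algebras. These are also compact in $\DAlg_S$. For large $i$, the open $V$ is pulled back from compatible quasi-compact opens $V_i\subset\Spec C_i$. By ($\Theta$4), $\Gamma(V_i,\OO)$ is compact over $C_i$, hence over $S$. As $V$ is locally of finite presentation, the identity of $V=\lim V_i$ factors through some $V_i$. So $\Gamma(V,\OO)$ is a retract of $\Gamma(V_i,\OO)$.
\end{proof}

\begin{lemma}\label{lem:spread}
In Notation \ref{not:setting}, suppose that $R$ is discrete and that $F$ is geometric at a prime $\mathfrak p$. Let $V\to X$ be smooth and quasi-affine. Then there are a finitely generated ideal $J\subset\mathfrak p$ and an element $g\notin\mathfrak p$ such that $F_S(\OO_V)$ has tor-amplitude $\ge0$ over $S=(R/J)[g^{-1}]$.
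\end{lemma}
\begin{proof}
The rings $S_\alpha$ of this form make up a filtered system with colimit $\kappa=\kappa(\mathfrak p)$. Since $F_\kappa$ is geometric, $F_\kappa(\OO_V)\simeq\Gamma(V',\OO)$ for a smooth quasi-affine $\kappa$-scheme $V'$. Spread $V'$ out to a smooth quasi-affine $S_\alpha$-scheme $V'_\alpha$. By Lemma \ref{lem:compact}, after enlarging $\alpha$ the equivalence comes from a map of derived $S_\alpha$-algebras
\[
u\colon\Gamma(V'_\alpha,\OO)\to F_{S_\alpha}(\OO_V).
\]
Put $B_\alpha=B\otimes_RS_\alpha$. By Lemma \ref{lem:point},
\[
F_{B_\alpha}(\OO_V)\simeq\Gamma(V\times_XW,\OO)\otimes_AB_\alpha.
\]
So $u\otimes_{S_\alpha}B_\alpha$ is a map between compact derived $B_\alpha$-algebras, by Lemma \ref{lem:compact}. It becomes an equivalence over $\colim_\beta B_\beta=B\otimes_R\kappa$, and hence over some $B_\beta$. By Corollary \ref{cor:conservative}, $u\otimes_{S_\alpha}S_\beta$ is an equivalence. Lemma \ref{lem:compact} now gives the claim for $S=S_\beta$.
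\end{proof}

\begin{lemma}\label{lem:strata}
Let $R$ be a discrete ring and $T\in\Mod_R$. Let $S_j=(R/J_j)[g_j^{-1}]$ be a family of rings with each $J_j$ finitely generated, whose spectra cover $\Spec R$ as a set. If each $T\otimes_RS_j$ has tor-amplitude $\ge0$ over $S_j$, then $T$ has tor-amplitude $\ge0$.
\end{lemma}
\begin{proof}
First consider the family consisting of $R/h$ and $R[h^{-1}]$. Discrete $h$-power torsion modules are filtered colimits of iterated extensions of $R/h$-modules. A discrete module $N$ without $h$-torsion is the kernel of a surjection from $N[h^{-1}]$ onto an $h$-power torsion module. Every discrete module is an extension of modules of these two kinds, which settles this case.

In general, compactness of the constructible topology lets us take the family to be finite. Let $h_1,\dots,h_m$ list the $g_j$ together with generators of the $J_j$. For $\sigma\subset\{1,\dots,m\}$, let $R_\sigma$ be the discrete ring obtained by killing $h_i$ for $i\in\sigma$ and inverting the other $h_i$. If $\Spec R_\sigma$ meets $\Spec S_j$, then $R_\sigma$ is an $S_j$-algebra. So every $T\otimes_RR_\sigma$ has tor-amplitude $\ge0$ over $R_\sigma$. Now apply the first case to $h_m,\dots,h_1$ in turn.
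\end{proof}

\begin{theorem}\label{thm:approximable}
Let $Z$ have quasi-affine diagonal, let $X\to Z$ be quasi-geometric and smoothly approximable, and let $Y\to Z$ be any morphism of prestacks. A $\Theta$-functor $F\colon\QL(X)\to\QL(Y)$ under $\QL(Z)$ is geometric if and only if $y^*F$ is geometric for every point $y$ of $Y$ with values in a field of characteristic zero.
\end{theorem}
\begin{proof}
The condition is clearly necessary. For sufficiency, \S\ref{ssec:reduction} reduces us to Notation \ref{not:setting} with $\OO_W\in\mathcal S_X$. By the hypothesis and Proposition \ref{prop:field}, $F$ is geometric at every point. By Proposition \ref{prop:criterion} we must show that $F(\OO_W)$ has tor-amplitude $\ge0$, and for this we may take $R$ discrete. Lemmas \ref{lem:spread} and \ref{lem:strata} show that $F(\OO_V)$ has tor-amplitude $\ge0$ for every smooth quasi-affine $V\to X$. This property is stable under filtered colimits and retracts, so it holds for $F(\OO_W)$.
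\end{proof}

\section{Counterexamples}\label{sec:examples}

\subsection{Characteristic zero}

The following example is well known. Together with Theorem \ref{thm:noetherian}, it proves Theorem \ref{main:sharp}(1).

\begin{example}\label{ex:shearing}
Identify $\QCoh(B\Gm)$ with graded $\ZZ$-modules. For any nonempty $Y$, the functor
\[
\QCoh(B\Gm)\to\QCoh(Y),\qquad(M_n)_n\mapsto\bigoplus_nM_n[2n]\otimes\OO_Y
\]
is symmetric monoidal \cite[\S3.3]{Rak20} and does not preserve connective objects. If $Y$ has no point of positive characteristic, then it lies over $\QQ$, and the functor factors through $\QCoh(B\mathbb G_{m,\QQ})$. Over $\QQ$ the monad $\LSym$ is the $\mathbb E_\infty$-monad, so we obtain a $\Theta$-functor which is not geometric.
\end{example}

\subsection{Shearing along an idempotent ideal}

In characteristic $p$, shearing is incompatible with $\LSym$. We get around this by shearing only modules whose higher symmetric powers vanish. The arguments with idempotent ideals are those of almost ring theory \cite{GR03}.

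Fix a field $k$. Let $R$ be the $k$-algebra with basis $x_U$, indexed by the clopen subsets $U$ of the Cantor set, and with multiplication
\[
x_Ux_{U'}=\begin{cases}x_{U\cup U'}&\text{if }U\cap U'=\varnothing,\\0&\text{otherwise.}\end{cases}
\]
The $x_U$ with $U\ne\varnothing$ span a nil ideal $I$ with $I^2=I$ and $R/I=k$. In particular, $\Spec R$ has one point. Below, undecorated tensor products and symmetric algebras are over $R$. Graded derived algebras are derived algebras on $\Spec R\times B\Gm$.

\begin{construction}
For each nonempty clopen $U$, choose pairwise disjoint nonempty clopen subsets $U_1,U_1',U_2,U_2',\dots$ of $U$. Put $a_n=x_{U_n}$ and $b_n=x_{U'_n}$. Let $y_n$ be the basis element indexed by $U\smallsetminus\bigcup_{i\le n}(U_i\cup U'_i)$. Thus $y_0=x_U$ and $y_{n-1}=a_nb_ny_n$. Define
\[
N=\colim(R\xrightarrow{a_1}R\xrightarrow{a_2}\cdots),\qquad N'=\colim(R\xrightarrow{b_1}R\xrightarrow{b_2}\cdots).
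\]
These are nonzero flat modules with $N=IN$ and $N'=IN'$. The $y_n$ define a pairing $\mu\colon N\otimes N'\to R$, which takes the value $x_U$ on the initial generators.

Multiplication by $a$ on $R[j]$ induces multiplication by $a^m$ on $\LSym^m(R[j])$. Since $a_n^2=b_n^2=0$, we have $N\otimes N=N'\otimes N'=0$. For the same reason, $\LSym^m$ vanishes on all shifts of $N$, $N'$ and $N\otimes N'$ when $m\ge2$. Give $N$ weight $1$ and $N'$ weight $-1$. Then
\[
\LSym(N[2]\oplus N'[-2])=N'[-2]\oplus P\oplus N[2],
\]
where the weight zero part is $P=R\oplus(N\otimes N')=\LSym(N\otimes N')$. Using the map $P\to R$ induced by $\mu$, put
\[
B_U=\LSym(N[2]\oplus N'[-2])\otimes_PR.
\]
As $N\otimes P=N$, the bar construction gives $N\otimes_PR=N$, and likewise for $N'$. So $B_U=N'[-2]\oplus R\oplus N[2]$, with the product of the outer terms given by $\mu$. Finally, let $B=\bigotimes_UB_U$, a graded derived $R$-algebra.
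\end{construction}

Call a discrete graded $R$-module $M$ \emph{admissible} if it is flat and $M_n=IM_n$ for all $n\ne0$. Admissible modules are closed under tensor products and filtered colimits. The weight $n$ part of $B$ is therefore $C_n[2n]$, where $C=\bigoplus_nC_n$ is an ordinary commutative graded ring which is admissible as a module. It contains $R$ as a direct summand, and $C_{-1}\ne0$.

\begin{lemma}\label{lem:almost}
If $M$ is admissible, then $(C\otimes M)_0$ is flat over $C_0$, and the natural map $C\otimes_{C_0}(C\otimes M)_0\to C\otimes M$ is an isomorphism.
\end{lemma}
\begin{proof}
We may assume that $M$ has a single weight $n$. The case $n=0$ is clear, so let $n\ne0$. A nonempty clopen $U$ is a disjoint union of $|n|$ nonempty clopens, so $x_U=\alpha\beta$ with $\alpha\in C_n$ and $\beta\in C_{-n}$. Thus multiplication by $x_U$ on $C_{-n}$ factors through $C_0$, and $I$ kills $\Tor^{C_0}_i(-,C_{-n})$ for $i>0$.

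Similarly, consider the multiplication map from the underived tensor product $C\otimes_{C_0}C_{-n}$ to $C$. Its composites with $z\mapsto\alpha z\otimes\beta$, in either order, are multiplication by $x_U$. So $I$ kills its kernel and cokernel. Both claims follow, because $-\otimes M$ is exact and annihilates modules killed by $I$.
\end{proof}

\begin{theorem}\label{thm:counterexample}
There are a classical geometric stack $X$ over $k$ and a $\Theta$-functor $F\colon\QL(X)\to\ML_R$ which does not preserve connective objects, although it is geometric at the unique point of $\Spec R$.
\end{theorem}
\begin{proof}
Consider the cosimplicial discrete ring
\[
A^m=(B^{\otimes(m+1)})_0=(C^{\otimes(m+1)})_0.
\]
By Lemma \ref{lem:almost}, each $A^m$ is flat over $A^0$ via every vertex. For admissible $M$ and $M'$, the same lemma gives
\[
(M\otimes C)_0\otimes_{C_0}(C\otimes M')_0\cong(M\otimes C\otimes M')_0.
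\]
Taking $M$ and $M'$ to be tensor powers of $C$ shows that $\Spec A^\bullet$ is a groupoid object with flat source and target maps. Let $X$ be its fpqc quotient. This is a geometric stack with atlas $W=\Spec A^0$, whose \v{C}ech nerve is $\Spec A^\bullet$.

The map $R\to B$ splits as a map of modules. So it is descendable, and $\Mod_R\simeq\Tot\Mod_{B^{\otimes(\bullet+1)}}$ \cite[Proposition 3.22]{Mat16}. By ($\Theta$1), the inclusions of the weight zero parts define a $\Theta$-functor
\[
F\colon\QL(X)\simeq\Tot\ML_{A^\bullet}\to\Tot\ML_{B^{\otimes(\bullet+1)}}\simeq\ML_R.
\]
The sheaf $\OO_W$ is the cosimplicial module $(B^{\otimes(\bullet+1)}\otimes B)_0$. Its inclusion into $B^{\otimes(\bullet+1)}\otimes B$ induces a map $F(\OO_W)\to B$. In cosimplicial degree zero this is $B\otimes_{A^0}A^1\to B\otimes B$, which is an equivalence by Lemma \ref{lem:almost} with $M=C$. Hence $F(\OO_W)\simeq B$.

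Now $\OO_W$ is connective, while $H^2(B)=C_{-1}\ne0$. On the other hand $B\otimes_Rk$ is discrete, since $C$ is admissible. So $F_k$ is geometric by Proposition \ref{prop:criterion}.
\end{proof}

\end{document}
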